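# The Strong Chang Conjecture is equiconsistent with a measurable cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Strong Chang Conjecture, in its weakest standard form, yields an inner model with a measurable cardinal. This determines the exact consistency strength of the semiproperness of Namba forcing and of the Friedman–Krueger poset. We also prove that stationary reflection in $[\omega_2]^\omega$ together with $\neg\mathrm{CH}$ implies the tree property at $\omega_2$. This answers a question of Torres-Pérez and Wu and refutes a conjecture of Cox and Sakai.

## 1. Introduction

Let $\mathfrak A=(H_\theta,\in,\Delta)$, where $\theta$ is a sufficiently large regular cardinal and $\Delta$ is a wellorder. For $M,X\prec\mathfrak A$, write $M\sqsubseteq X$ if $M\subseteq X$ and $M\cap\omega_1=X\cap\omega_1$. In this case $X\cap\omega_2$ end-extends $M\cap\omega_2$.

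The *Strong Chang Conjecture* (SCC) says that, for all such $\mathfrak A$, every countable $M\prec\mathfrak A$ has an extension $X\sqsupseteq M$ with $X\cap\omega_2\ne M\cap\omega_2$. The principle $\mathrm{WRP}(\omega_2)$ says that every stationary subset of $[\omega_2]^\omega$ has stationary intersection with $[\beta]^\omega$ for some $\beta\in[\omega_1,\omega_2)$. In the notation of [Co, CS],
$$\mathrm{SCC}^{\rm cof}_{\rm gap}\Rightarrow\mathrm{SCC}^{\rm cof}\Rightarrow\mathrm{SCC}^{\rm split}\Rightarrow\mathrm{SCC}\Rightarrow\mathrm{WRP}(\omega_2).$$
The last implication is due to Todorčević [To].

### Previous results

The principle $\mathrm{SCC}^{\rm cof}$ is equivalent to the semiproperness of Namba forcing (Shelah [Sh, Ch. XII]). Cox [Co] showed that semiproperness of the Friedman–Krueger poset $\mathrm{Add}(\omega)*\dot{\mathbb C}([\omega_2]^\omega\setminus V)$ implies SCC. Cox and Sakai [CS] showed that it is equivalent to $\mathrm{SCC}^{\rm split}$, and to the existence of a semiproper poset making $([\omega_2]^\omega)^V$ nonstationary.

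All these principles hold after Lévy collapsing a measurable cardinal to $\omega_2$ [Co]. The known lower bounds lie in the Erdős–Ramsey range. Chang's Conjecture gives an $\omega_1$-Erdős cardinal, and Sharpe and Welch [SW] calibrated several stronger Chang properties, up to one equiconsistent with a Ramsey cardinal. Whether semiproperness of Namba forcing requires a measurable cardinal is recorded as open by Tsukuura [Ts].

Torres-Pérez and Wu [TW] proved that $\mathrm{SCC}^{\rm cof}+\neg\mathrm{CH}$ implies the tree property at $\omega_2$. They asked whether $\mathrm{WRP}(\omega_2)+\neg\mathrm{CH}$ suffices. (This implication appears in the early preprint arXiv:1307.3731, but is subsequently listed as open in [TW, Question 4.1] and [CS].) Cox [Co] observed that $\mathrm{SCC}+\neg\mathrm{CH}$ excludes special $\omega_2$-Aronszajn trees. Cox and Sakai conjectured that it is consistent with the existence of an $\omega_2$-Aronszajn tree.

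### New results

**Theorem A.** *SCC implies that there is an inner model with a measurable cardinal.*

Combining this with the results above gives the following.

**Corollary.** *The following are equiconsistent over ZFC:*

1. *There is a measurable cardinal.*
2. *Any one of $\mathrm{SCC}$, $\mathrm{SCC}^{\rm split}$, $\mathrm{SCC}^{\rm cof}$, $\mathrm{SCC}^{\rm cof}_{\rm gap}$.*
3. *Namba forcing is semiproper.*
4. *The Friedman–Krueger poset is semiproper.*
5. *Some semiproper poset makes $([\omega_2]^\omega)^V$ nonstationary.*

**Theorem B.** *$\mathrm{WRP}(\omega_2)+\neg\mathrm{CH}$ implies that there are no $\omega_2$-Aronszajn trees.*

Since CH gives such a tree, under $\mathrm{WRP}(\omega_2)$ the tree property at $\omega_2$ is equivalent to $\neg\mathrm{CH}$.

To prove Theorem A, we suppose there is no inner model with a measurable cardinal. The core model attaches two objects to suitable $\eta<\omega_3$: a cofinal $\omega$-sequence obtained from the level collapsing $\eta$, and the partial measure indexed at $\eta$. A game produces a countable $M$ with $\sup(M\cap\omega_3)=\eta$ such that every $\sqsubseteq$-extension omits an initial segment of each object. Fine structure then shows that a Chang extension of $M$ cannot omit both.

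## 2. Omitting initial segments

In this section $\Lambda\in\{\omega_2,\omega_3\}$, and hulls are taken in $\mathfrak A$. The first lemma uses a familiar kind of game; compare Veličković [Ve].

**Lemma 2.1.** *For every $x\in H_\theta$ there are $\varepsilon<\omega_1$ and sets $z_s\in[\Lambda]^{\le\omega_1}$, for nonempty $s\in\Lambda^{<\omega}$, such that $z_s$ contains the last entry of $s$, and*
$$M_s=\mathrm{Hull}(\{x\}\cup\{z_{s\restriction k}:0<k\le|s|\})$$
*satisfies $M_s\cap\omega_1\subseteq\varepsilon$ for all $s$.*

*Proof.* In the game $G_\varepsilon$, player I plays $\gamma_k<\Lambda$ and II answers with $z_k\in[\Lambda]^{\le\omega_1}$ containing $\gamma_k$. Player II wins if $\mathrm{Hull}(\{x\}\cup\{z_k:k<\omega\})\cap\omega_1\subseteq\varepsilon$. This game is closed, hence determined.

Suppose I has a winning strategy $\Sigma_\varepsilon$ for every $\varepsilon$. Put
$$z_k=\{\Sigma_\varepsilon(z_0,\dots,z_{k-1}):\varepsilon<\omega_1\}.$$
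This is a legal play against every $\Sigma_\varepsilon$. Its hull is countable, so it defeats one of them, a contradiction. Hence II wins some $G_\varepsilon$, and her answers are the required sets. ∎

For $b\in\Lambda^\omega$ put $M_b=\bigcup_kM_{b\restriction k}$. Call $\eta<\Lambda$ *closed* if $M_s\cap\Lambda\subseteq\eta$ for all $s\in\eta^{<\omega}$. Club many $\eta$ are closed. If $\eta$ is closed and $b\in\eta^\omega$ is cofinal in $\eta$, then $\sup(M_b\cap\Lambda)=\eta$, because $\sup z_s\in M_s$.

Let $S\subseteq\Lambda$ be a stationary set of ordinals of cofinality $\omega$. A *list* is a sequence $\langle t_\eta:\eta\in S\rangle$ with $t_\eta\subseteq\eta$. It is

- *amenable* if there is $\langle A_i:i<\Lambda\rangle$ with $t_\eta\cap\xi\in\{A_i:i<\eta\}$ whenever $\xi<\eta\in S$;
- *threadless* if no $t\subseteq\Lambda$ satisfies $t\cap\eta=t_\eta$ for stationarily many $\eta\in S$.

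Both properties pass to stationary subsets of $S$.

**Lemma 2.2.** *Given an amenable threadless list, let $P_\xi$ be the set of $v$ such that $\{\eta\in S:t_\eta\cap\xi=v\}$ is stationary. Then $P_\xi$ is uncountable for all sufficiently large $\xi<\Lambda$.*

*Proof.* By Fodor's lemma, for each $\xi$ we have $t_\eta\cap\xi\in P_\xi$ for all but nonstationarily many $\eta\in S$. In particular, each member of $P_\xi$ extends to each higher level. So it suffices to find one uncountable level.

Suppose all levels are countable, and let
$$B=\{\min(v\mathbin\triangle v'):v\neq v'\in P_\xi,\ \xi<\Lambda\}.$$
Each $B\cap\xi$ is countable. As $\Lambda\geq\omega_2$ is regular, $B$ is contained in some $\xi_0<\Lambda$. Thus each member of $P_{\xi_0}$ has a unique extension to each higher level, and so determines a set $t\subseteq\Lambda$.

By diagonal intersection, almost every $\eta\in S$ satisfies $t_\eta\cap\xi\in P_\xi$ for all $\xi<\eta$. For such $\eta>\xi_0$ we have $t_\eta=t\cap\eta$ for one of these countably many $t$. This contradicts threadlessness. ∎

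**Lemma 2.3.** *Let $\langle t_\eta\rangle$ and $\langle u_\eta\rangle$ be amenable threadless lists on $S$. Let $a_\eta\subseteq\eta$ be countable for $\eta\in S$, and let $x\in H_\theta$. There are a countable $M\prec\mathfrak A$ containing $x$, with $\eta=\sup(M\cap\Lambda)\in S$, and ordinals $\xi,\zeta\in M\cap\Lambda$, such that:*

*(a) each member of $a_\eta$ belongs to some $z\in M\cap[\Lambda]^{\le\omega_1}$;*

*(b) if $X\sqsupseteq M$, then $t_\eta\cap\xi\notin X$ and $u_\eta\cap\zeta\notin X$.*

*Proof.* By Lemma 2.2, find $\xi$ and distinct $v_i$, for $i<\omega_1$, such that each $S_i=\{\eta\in S:t_\eta\cap\xi=v_i\}$ is stationary. Apply the lemma to the second list on each $S_i$. We obtain a single $\zeta$ and, for each $i$, distinct sets $w_{ij}$, for $j<\omega_1$, such that
$$S_{ij}=\{\eta\in S_i:u_\eta\cap\zeta=w_{ij}\}$$
is stationary.

Apply Lemma 2.1 to $(x,\xi,\zeta,\langle v_i\rangle,\langle w_{ij}\rangle)$, obtaining $\varepsilon$. Choose $j$ with $w_{\varepsilon j}\notin\{w_{i'j'}:i',j'<\varepsilon\}$, and choose a closed $\eta\in S_{\varepsilon j}$. Let $b\in\eta^\omega$ have cofinal range containing $a_\eta$, and put $M=M_b$.

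Clause (a) is immediate. If $X\sqsupseteq M$ contained $v_\varepsilon$ or $w_{\varepsilon j}$, it would contain indices for that set. This is impossible because $X\cap\omega_1\subseteq\varepsilon$. ∎

## 3. Core model lemmas

**Throughout Sections 3–5, assume that there is no inner model with a measurable cardinal.**

Let $K=L[E]$ be the Dodd–Jensen core model, and put
$$\kappa=\omega_2^V,\qquad\lambda=(\kappa^+)^K.$$
Cofinalities and the $\omega_i$ are computed in $V$.

### Background

We use the presentation by measures of order zero in Zeman [Ze]. Write $K|\tau=J^E_\tau$ and $K\|\tau=(J^E_\tau,E_\tau)$. A nonempty $E_\tau$ is an amenable normal measure over $K|\tau$ on its largest cardinal. A measure of a premouse is *total* if it measures all subsets of its critical point in that premouse. So $K$ has no total measure. An iteration is *simple* if it has no truncation, and is *above $\alpha$* if all its critical points are at least $\alpha$.

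We use the following standard results [DJ; Ze, Chs. 1–7].

**(F1) Covering and rigidity.** We have $\operatorname{cf}\lambda\ge\omega_2$. There is no nontrivial elementary embedding of $K$ into a transitive class.

**(F2) Comparison.** In the comparison of two mice, at most one side truncates, and a side ending with a proper initial segment of the other is simple. In the comparison of a mouse $P$ with $K$, the $P$-side is simple and ends with an initial segment of the $K$-side. An index used on one side is a cardinal in its later models.

Iterations above $\alpha$ add no subsets of $\alpha$. Simple ones preserve both the subsets of $\alpha$ in the mouse and those $\Sigma^*$-definable over it with parameters. If $\rho_{n+1}\le\alpha$, they also preserve $\rho_{n+1}$, the standard parameter and the core above $\alpha$, and a nontrivial one ends with an unsound mouse.

**(F3) Solidity.** Mice are solid. A $\Sigma_1^{(n)}$-preserving map carries generalized solidity witnesses for the first $n+1$ parts of a parameter to such witnesses, and pulls back those in its range. A good parameter with witnesses is the standard parameter. Likewise, a parameter above $\alpha$ which has witnesses and generates the mouse together with $\alpha$ is the standard parameter above $\alpha$, and the mouse is then sound above $\alpha$.

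**(F4) Iterability.** A premouse is iterable if its countable elementary substructures are. A premouse $P$ is iterable if it embeds elementarily into a mouse. A $\Sigma_0^{(n)}$-preserving embedding suffices if all total measures of $P$ have critical point at least $\rho_{n+1}(P)$.

**(F5) Extension and interpolation.** For $i\le1$, $\Sigma_i$-embeddings into an $n$-th standard reduct extend canonically to $\Sigma_i^{(n)}$-embeddings of the decoded structures.

Suppose $N$ is a sound mouse with $\rho_{n+1}=\alpha<\rho_n$ and $n$-th reduct $R$. Let $\pi:\bar N\to N$ be elementary with $\alpha$ in its range. Then $\pi$ factors through a premouse as
$$\bar N\xrightarrow{\ \tilde\pi\ }\tilde N\xrightarrow{\ \sigma\ }N.$$
Here $\tilde\pi$ is $\Sigma_1^{(n)}$-preserving, $\sigma$ is $\Sigma_0^{(n)}$-preserving, and $\sigma$ maps the $n$-th reduct of $\tilde N$ onto
$$\{f(\nu):f\in R\cap\operatorname{ran}\pi,\ \operatorname{dom}f=\alpha,\ \nu<\alpha\}.$$

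The lemmas of this section adapt classical arguments. Lemma 3.2 follows the analysis of Chang's Conjecture in [DJK], Lemma 3.3 follows Jensen's construction of square sequences, and Lemma 3.5 follows Kunen's uniqueness argument for measures.

### Consequences of comparison

Below, $\alpha$ is an uncountable limit cardinal of $K$. A premouse $P$ is *over $\alpha$* if $\alpha$ is a cardinal of $P$ and $P|\alpha=K|\alpha$. Its total measures have critical point at least $\alpha$. Comparisons of mice over $\alpha$, with each other or with $K$, are above $\alpha$.

**Lemma 3.1.**

*(a) A mouse has at most one total measure.*

*(b) Every mouse has a simple iterate belonging to $K$.*

*(c) If $P$ is a mouse over $\alpha$, sound above $\alpha$, with $\rho_\omega(P)\le\alpha$, then $P$ is a level of $K$.*

*Proof.* (a) Given two total measures, iterating the upper one through the ordinals leaves an inner model in which the lower one is total.

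(b) Compare the mouse with $K$. If the $K$-side moves, it starts by truncating. By (a), its iteration is determined by its length and by the stages and indices of its finitely many truncations. So the iteration belongs to $K$.

(c) Let $P'$ and $K'$ be the last models of the comparison. Suppose first that $P'$ is a proper initial segment of $K'$. Then $P'$ is sound, so $P'=P$. An index used on the $K$-side would be a cardinal of $K'$ in $(\alpha,\operatorname{ht}P]$. This is impossible since $P$ has size $\alpha$ in $K'$. Thus $K'=K$.

Suppose instead that $P'=K'$. Let $N$ be the last truncate on the $K$-side, a proper initial segment of a model $K_i$. A new subset of $\alpha$ defined over $P$ is also new and definable over $N$. Hence $P$ and $N$ are both the core of $P'$ above $\alpha$. An earlier index on the $K$-side would be a cardinal of $K_i$ in $(\alpha,\operatorname{ht}N]$, which is again impossible. So $K_i=K$. ∎

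Call $X\prec\mathfrak A$ a *Chang model* if $X\cap\omega_1$ is countable and $X\cap\kappa$ has order type $\omega_1$.

**Lemma 3.2.** *Let $X$ be a Chang model with $K|\lambda\in X$, and let $\pi$ be the inverse of its transitive collapse. Then $\kappa$ is a limit cardinal of $K$. For every $A\in X\cap K\cap\mathcal P(\kappa)$, the set $\pi^{-1}(A)$ contains or is disjoint from a club in $\omega_1$.*

*Proof.* Let $\bar K=\pi^{-1}(K|\lambda)$ and $\mu=X\cap\omega_1=\operatorname{crit}\pi$. We first show that $\bar K|\omega_1\ne K|\omega_1$.

Otherwise $U=\{A\in\mathcal P(\mu)\cap K:\mu\in\pi(A)\}$ is a $K$-ultrafilter. By rigidity its ultrapower is ill-founded, as witnessed by functions $f_k:\mu\to\mathrm{Ord}$ in $K$. Take a countable elementary substructure of $K|\gamma$, for a large regular $\gamma$, containing all $f_k$ and all ordinals $\le\mu$. Its collapse is a mouse without a total measure, so it belongs to $K$ by Lemma 3.1(b). Being countable, it belongs to $K|\omega_1$. If $\bar f_k$ is the collapse of $f_k$, then the ordinals $\pi(\bar f_k)(\mu)$ are strictly decreasing, a contradiction.

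Now compare $\bar K$ with $K$. The $\bar K$-side is simple and has no total measure, so it does not move. The $K$-side first uses a countable index, and therefore truncates to a countable mouse. As $\bar K$ is uncountable, the iteration lasts at least $\omega_1$ steps.

On a tail of $\omega_1$ it iterates a single measure. Its critical points form a club in $\omega_1$, and they are cardinals of the model $Q$ at stage $\omega_1$. Every subset of $\omega_1$ in $Q$ contains or omits a tail of this club. Finally, $Q|\omega_1=\bar K|\omega_1$, and the rest of the iteration is above $\omega_1$. Thus $\mathcal P(\omega_1)\cap\bar K\subseteq Q$. Since $\pi(\omega_1)=\kappa$, both assertions follow. ∎

### Collapsing levels

Let $\Gamma_\alpha$ be the club of $\tau\in(\alpha,(\alpha^+)^K)$ such that $\omega\tau=\tau$ and $\alpha$ is the largest cardinal of $K|\tau$.

For $\tau\in\Gamma_\alpha$, let $N_\tau$ be the least level of $K$ of height at least $\tau$ that projects to $\alpha$. Let $n=n_\tau$ satisfy $\rho_{n+1}(N_\tau)=\alpha<\rho_n(N_\tau)$. Let $R_\tau$ be the $n$-th standard reduct, with standard parameter $p_\tau$. Then $\tau$ is either the height of $R_\tau$ or its $\alpha^+$.

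Using Gödel coding, the canonical $\Sigma_1$ Skolem function gives a partial surjection $h_\tau:\alpha\to R_\tau$. It is defined from $p_\tau$ by a fixed $\Sigma_1$ formula. Put
$$g_\tau=h_\tau\cap(\alpha\times\tau).$$

For $\tau'<\tau$ in $\Gamma_\alpha$, write $\tau'\lhd\tau$ if $n_{\tau'}=n_\tau$ and there is a $\Sigma_0$-embedding $\sigma:R_{\tau'}\to R_\tau$ with
$$\sigma\restriction\tau'=\mathrm{id},\qquad\sigma(p_{\tau'})=p_\tau,\qquad\operatorname{ran}\sigma\cap\tau=\tau'.$$

**Lemma 3.3.** *Let $\alpha\le\kappa$.*

*(a) The relation $\lhd$ is a tree order, and $\tau'\lhd\tau$ implies $g_{\tau'}\subseteq g_\tau$.*

*(b) Let $X\prec\mathfrak A$ contain $\alpha$ and $K|\lambda$. Suppose $\tau\in\Gamma_\alpha$, $X\cap\tau$ is cofinal in $\tau$, and $\tau^*=\min((X\cap\mathrm{Ord})\setminus\tau)<(\alpha^+)^K$. Then $\tau^*\in\Gamma_\alpha$, and $\tau=\tau^*$ or $\tau\lhd\tau^*$.*

*(c) For $\alpha=\kappa$, no $\lhd$-chain is cofinal in $\lambda$.*

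*Proof.* (a) Since $\Sigma_1$ statements persist upwards, $\sigma(h_{\tau'}(\nu))=h_\tau(\nu)$ for $\nu\in\operatorname{dom}h_{\tau'}$. So $\sigma$ is unique and $g_{\tau'}\subseteq g_\tau$. Transitivity follows by composition.

The range of $\sigma$ consists of exactly those values $h_\tau(\nu)$ whose $\Sigma_1$ witnesses appear below level $\sup(\operatorname{ran}\sigma\cap\mathrm{Ord})$. Hence, if $\tau_0<\tau_1$ both precede $\tau$, the ranges of the corresponding maps $\sigma_0,\sigma_1$ are comparable under inclusion. Their intersections with $\tau$ show that $\operatorname{ran}\sigma_0\subseteq\operatorname{ran}\sigma_1$. Then $\sigma_1^{-1}\sigma_0$ witnesses $\tau_0\lhd\tau_1$.

(b) Elementarity and $X\cap\tau^*\subseteq\tau$ give $\tau^*\in\Gamma_\alpha$. Assume $\tau<\tau^*$. Apply (F5) to the inverse collapse of $X\cap N_{\tau^*}$, obtaining $\sigma:\tilde N\to N_{\tau^*}$.

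If $f\in X\cap R_{\tau^*}$ has domain $\alpha$, then $\operatorname{ran}f\cap\tau^*$ is bounded in $\tau^*$ by an element of $X$. Conversely, $X\cap K|\tau^*$ contains a surjection from $\alpha$ onto $K|\xi$ for each nonzero $\xi\in X\cap\tau$. Therefore $\operatorname{ran}\sigma\cap\tau^*=\tau$ and $\tilde N|\tau=K|\tau$. Moreover, $\tau$ is the height of $\tilde N$ or its $\alpha^+$.

Each such $f$ is $h_{\tau^*}(\nu)$ for some $\nu\in X\cap\alpha$. So $\tilde N$ is generated by $\alpha$ and the $\tilde\pi$-image of the standard parameter. It is iterable by (F4) and sound above $\alpha$ by (F3). Lemma 3.1(c) gives $\tilde N=N_\tau$, and $\sigma$ witnesses $\tau\lhd\tau^*$.

(c) Suppose there is a cofinal chain, with common degree $n$. Extend its maps by (F5), and let $N$ be the direct limit of the $N_\tau$. Since $\operatorname{cf}\lambda>\omega$, this limit is well-founded. We have $N|\lambda=K|\lambda$. The $n$-th reduct of $N$, with respect to the limit parameters, is the direct limit of the $R_\tau$. It is therefore the image of $\kappa$ under a $\Sigma_1$ partial function. In particular, $\rho_{n+1}(N)\le\kappa$, and some $\Sigma_1^{(n)}(N)$ set $A\subseteq\kappa$ codes a well-founded relation of rank at least $\lambda$.

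Every countable elementary substructure of $N$ lies in the range of one limit map, and so embeds $\Sigma_1^{(n)}$-elementarily into some $N_\tau$. Thus $N$ is a mouse over $\kappa$, by (F4). By Lemma 3.1(b) and (F2), $A\in K$. This contradicts $\lambda=(\kappa^+)^K$. ∎

**Lemma 3.4.** *Suppose $\kappa$ is a limit cardinal of $K$, $K|\eta\prec K|\lambda$, and $\operatorname{cf}\eta=\omega$. There is a countable $d_\eta\subseteq K|\eta$ with the following property.*

*Suppose $d_\eta\subseteq Y\prec K|\eta$ and $Y\cap\kappa=\alpha<\kappa$ is a limit cardinal of $K$. Then $Y$ collapses to $K|\tau$ for some $\tau\in\Gamma_\alpha$, and the inverse collapse $\sigma$ satisfies:*

*(i) for $\nu\in\alpha\cap\operatorname{dom}g_\eta$, the value $g_\tau(\nu)$ is defined and $\sigma(g_\tau(\nu))=g_\eta(\nu)$;*

*(ii) $\sigma:K\|\tau\to K\|\eta$ is $\Sigma_0$-preserving.*

*Proof.* For $\gamma<\operatorname{ht}R_\eta$, let $g^\gamma$ be the part of $g_\eta$ witnessed below level $\gamma$. By amenability, $g^\gamma\in R_\eta$. Since $\eta$ is the height or the $\kappa^+$ of $R_\eta$, its range is bounded in $\eta$, and acceptability gives $g^\gamma\in K|\eta$.

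Choose $\gamma_k$, for $k<\omega$, such that the ranges of the $g^{\gamma_k}$ have union cofinal in $\eta$. By the boundedness just noted, the $\gamma_k$ are cofinal in $\operatorname{ht}R_\eta$. Thus $g_\eta=\bigcup_kg^{\gamma_k}$.

Put $n=n_\eta$. Choose $\beta<\kappa$ so that the $\Sigma_1^{(n)}$-hull of $\beta$ and the standard parameter in $N_\eta$ contains the solidity witnesses, and contains $\eta$ if $\eta\in N_\eta$. Let
$$d_\eta=\{\beta\}\cup\{g^{\gamma_k}:k<\omega\}.$$

Let $Y$ be as stated. Since every $g^{\gamma_k}$ belongs to $Y$, we have $Y\cap\eta=g_\eta[\alpha]$. Hence $H=h_\eta[\alpha]\prec_{\Sigma_1}R_\eta$ has the same ordinals below $\eta$ as $Y$. The canonical enumeration of $K|\eta$ then gives $H\cap K|\eta=Y$.

Collapse $H$ and extend the inverse collapse to a $\Sigma_1^{(n)}$-embedding $P\to N_\eta$. By (F3), (F4) and the choice of $\beta$, $P$ is a mouse over $\alpha$, sound above $\alpha$, and projecting to $\alpha$ or below. By Lemma 3.1(c) it is a level of $K$. The ordinal $\tau=\operatorname{otp}(Y\cap\eta)$ is its height or its $\alpha^+$, so $P=N_\tau$. The embedding extends $\sigma$ and preserves the standard parameter. This gives (i) and (ii). ∎

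**Lemma 3.5.** *Let $\tau\in\Gamma_\alpha$. Let $U$ be a normal, weakly amenable $K|\tau$-ultrafilter on $\alpha$, any countably many members of which have nonempty intersection. Then $U=E_\tau$.*

*Proof.* Put $N=N_\tau$ and $n=n_\tau$, and let $i:N\to N'$ be the fine ultrapower by $U$. By countable completeness, $N'$ is well-founded and its countable elementary substructures embed into $N$ by $\Sigma_0^{(n)}$-preserving maps. So $N'$ is a mouse over $\alpha$.

By weak amenability, $N$ and $N'$ have the same subsets of $\alpha$. Fix a $\Sigma_1^{(n)}(N)$ set $A\subseteq\alpha$ outside $N$. It is also $\Sigma_1^{(n)}(N')$ and outside $N'$.

Compare $N$ and $N'$. If one side truncated or ended strictly longer, the other side would be simple, and (F2) would put $A$ into $N$ or $N'$. So there are simple iterations $j:N\to Q$ and $j':N'\to Q$ above $\alpha$. In particular $\rho_{n+1}(N')=\alpha$, and $i$ preserves the standard parameter by (F3). The maps $j$ and $j'i$ agree on that parameter and on $\alpha$. By soundness of $N$, $j=j'i$.

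Thus $\operatorname{crit}j=\alpha$, and $j$ begins with $E_\tau$. The unique total measure of $N'$ is then on $i(\alpha)$, so $j'$ fixes $\alpha$. For $B\subseteq\alpha$ in $N$,
$$B\in U\iff\alpha\in i(B)\iff\alpha\in j(B)\iff B\in E_\tau.\qquad∎$$

## 4. Computing the successor of $\omega_2$

**In Sections 4 and 5, assume also SCC.**

Given a countable $M\prec\mathfrak A$, apply SCC $\omega_1$ times. At successor steps adjoin just one new ordinal below $\kappa$ and take the hull; at limits take unions. The result is a Chang model $X\sqsupseteq M$. Each element of $X$ is a value of a function in $M$ with domain $\kappa^{<\omega}$. Hence
$$\sup(X\cap\omega_3)=\sup(M\cap\omega_3).\tag{1}$$
In particular, Lemma 3.2 shows that $\kappa$ is a limit cardinal of $K$.

The next proposition is a version of the threading arguments in [Ve, Sc]; see also [SW].

**Proposition 4.1.** $\lambda=\omega_3$.

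*Proof.* Otherwise $\operatorname{cf}\lambda=\omega_2$ by (F1). Fix an increasing continuous sequence $\langle\tau_\beta:\beta<\omega_2\rangle$ cofinal in $\Gamma_\kappa$. Put $\operatorname{pred}(\gamma)=\{\beta:\tau_\beta\lhd\tau_\gamma\}$. All models in this proof contain this sequence and $K|\lambda$.

Suppose $X\prec\mathfrak A$, $\gamma\in X\cap\omega_2$ is a limit ordinal, and $\delta=\sup(X\cap\gamma)<\gamma$. By continuity, $\sup(X\cap\tau_\gamma)=\tau_\delta$. Lemma 3.3(b) gives $\delta\in\operatorname{pred}(\gamma)$. Applying this to a continuous chain of countable models shows that $\operatorname{pred}(\gamma)$ contains a club in $\gamma$ whenever $\operatorname{cf}\gamma=\omega_1$.

For $\delta<\omega_2$ of cofinality $\omega$, let $t_\delta=\operatorname{pred}(\delta)$ if this set is cofinal in $\delta$. Otherwise let $t_\delta$ be any cofinal set of order type $\omega$.

Each proper initial segment of $t_\delta$ is finite or has the form $\operatorname{pred}(\beta)\cap\xi$ with $\beta,\xi<\delta$. So the list is amenable after restriction to a club. A set agreeing with the list stationarily often would give a cofinal $\lhd$-chain. So the list is threadless, by Lemma 3.3(c).

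Lemma 2.3, with both lists equal, gives $M$, $\delta=\sup(M\cap\omega_2)$, and $\xi\in M\cap\omega_2$ such that no $X\sqsupseteq M$ contains $t_\delta\cap\xi$. Take a Chang model $X\sqsupseteq M$, and let $\gamma=\min((X\cap\omega_2)\setminus\delta)$.

If $\gamma=\delta$, then $t_\delta\cap\xi\in X$, since we may put the list in $M$. If $\gamma>\delta$, then $\operatorname{cf}\gamma=\omega_1$ and $\delta\in\operatorname{pred}(\gamma)$. By elementarity, $\operatorname{pred}(\gamma)\cap\delta$ is cofinal in $\delta$, so it equals $t_\delta$. Again $t_\delta\cap\xi=\operatorname{pred}(\gamma)\cap\xi\in X$. Both cases are contradictory. ∎

## 5. Proof of Theorem A

Let $e:\lambda\to K|\lambda$ be the canonical enumeration. If $K|\eta\prec K|\lambda$, then $e[\eta]=K|\eta$.

### Step 1. Two lists

For each $\eta<\lambda$ with $K|\eta\prec K|\lambda$ and $\operatorname{cf}\eta=\omega$, choose $\nu_k^\eta<\kappa$ such that $\langle g_\eta(\nu_k^\eta):k<\omega\rangle$ is increasing and cofinal in $\eta$.

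There is a cofinal subset of $[\omega_2]^\omega$ of size $\omega_2$, and $\lambda=\omega_3$. So there are a stationary set $S$ of such $\eta$ and a single countable $c\subseteq\kappa$ containing $\nu_k^\eta$ for all $\eta\in S$ and all $k$. For $\eta\in S$ put
$$t_\eta=\{g_\eta(\nu_k^\eta):k<\omega\},\qquad
u_\eta=\begin{cases}e^{-1}[E_\eta]&\text{if }E_\eta\ne\emptyset,\\ t_\eta&\text{otherwise.}\end{cases}$$
All proper initial segments of these sets belong to $K|\eta$, so both lists are amenable. The first is threadless because each $t_\eta$ is cofinal of order type $\omega$.

Suppose the second is not threadless. Then there is $W\subseteq\mathcal P(\kappa)\cap K$ with $W\cap K|\eta=E_\eta\ne\emptyset$ for cofinally many $\eta$. This $W$ is a normal $K$-ultrafilter.

Any countably many members of $W$ occur in one sequence $\langle A_\nu:\nu<\kappa\rangle\in K|\eta$, for such an $\eta$. By amenability and normality,
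$$\{\alpha<\kappa:\forall\nu<\alpha\ (A_\nu\in E_\eta\rightarrow\alpha\in A_\nu)\}\in E_\eta.$$
Since $\operatorname{cf}\kappa>\omega$, a sufficiently large member of this set lies in all the given sets. Hence $\operatorname{Ult}(K,W)$ is well-founded, contrary to rigidity. So the second list is also threadless.

Apply Lemma 2.3 with $x=(K|\lambda,c)$ and $a_\eta=e^{-1}[d_\eta]$, where $d_\eta$ comes from Lemma 3.4. Fix the resulting $M,\eta,\xi,\zeta$, and a Chang model $X\sqsupseteq M$ satisfying (1). Then $c\subseteq M$ and
$$t_\eta\cap\xi\notin X,\qquad u_\eta\cap\zeta\notin X.\tag{2}$$
Let $\pi$ be the inverse collapse of $X$, and put $\delta=\sup(X\cap\kappa)$.

### Step 2. Hulls cofinal in $\eta$

Let $\mathcal F$ be the countable set of functions in $M\cap K|\lambda$ with domain $\kappa$. Let $D$ be the set of uncountable limit cardinals of $K$ below $\kappa$ that are closed under all $f\in\mathcal F\cap{}^\kappa\kappa$.

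The set $D$ is an intersection of countably many clubs belonging to $M$. Thus $\{i<\omega_1:\pi(i)\in D\}$ is club in $\omega_1$, and $\delta\in D$. Also, $M\cap\kappa\subseteq\alpha$ for every $\alpha\in D$.

For $\alpha\in D$ let
$$Y_\alpha=\bigcup_{f\in\mathcal F}f[\alpha].$$
Then $Y_\alpha\cap\kappa=\alpha$ and $M\cap K|\lambda\subseteq Y_\alpha\subseteq K|\eta$. Composing a Skolem function of $K|\lambda$ with members of $\mathcal F$, and coding the arguments by pairing, gives another member of $\mathcal F$. Hence $Y_\alpha\prec K|\eta$.

We claim that $d_\eta\subseteq Y_\alpha$. By Lemma 2.3(a), each member of $d_\eta$ lies in $e[z]$ for some $z\in M\cap[\lambda]^{\le\omega_1}$. By elementarity there are $f\in\mathcal F$ and $\beta\in M\cap\kappa$ with $e[z]\subseteq f[\beta]$. Since $\beta<\alpha$, the claim follows.

So Lemma 3.4 applies for every $\alpha\in D$. Write $\sigma_\alpha:K|\tau_\alpha\to Y_\alpha$ for the inverse collapse. By (1), every member of $X\cap K|\lambda$ lies in the range of some $f\in\mathcal F$, and has a preimage in $X$. Therefore
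$$X\cap K|\lambda\subseteq Y_\delta.\tag{3}$$

Now let $\alpha\in X\cap D$. If $f\in\mathcal F$ has transitive range, then $Y_\alpha\cap\operatorname{ran}f=f[\alpha]$. So $\sigma_\alpha^{-1}\restriction f[\alpha]$ is the transitive collapse of $f[\alpha]$, and it belongs to $X$. These sets $f[\alpha]$ cover $Y_\alpha$. Consequently,
$$y\in X\iff\sigma_\alpha(y)\in X\qquad(y\in K|\tau_\alpha).\tag{4}$$
In particular, $X\cap\tau_\alpha$ is cofinal in $\tau_\alpha$.

### Step 3. Using the first omission

**Claim.** *For every $\alpha\in X\cap D$, we have $X\cap(\alpha^+)^K\subseteq\tau_\alpha$.*

Otherwise Lemma 3.3 gives $\tau^*\in X\cap\Gamma_\alpha$ with $g_{\tau_\alpha}\subseteq g_{\tau^*}$. The function $g_{\tau^*}$ belongs to $X$, and each $\nu_k^\eta$ lies in $c\subseteq X\cap\alpha$. By Lemma 3.4(i) and (4),
$$g_\eta(\nu_k^\eta)=\sigma_\alpha\bigl(g_{\tau^*}(\nu_k^\eta)\bigr)\in X.$$
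Thus $t_\eta\subseteq X$. The finite set $t_\eta\cap\xi$ then belongs to $X$, contrary to (2). This proves the claim.

It follows that every subset of $\alpha$ in $X\cap K$ belongs to $K|\tau_\alpha$.

### Step 4. Obtaining a measure

Let $F$ be the filter on $\delta$ generated by the sets $\pi[C]$, for $C$ club in $\omega_1$. It is countably complete and contains every tail of $\delta$.

Let $\vec A=\langle A_\nu:\nu<\kappa\rangle\in\mathcal F$ be a sequence of subsets of $\kappa$. For $\alpha\in X\cap D$, the set
$$b_\alpha=\{\nu<\alpha:\alpha\in A_\nu\}$$
belongs to $X\cap K$, and hence to $K|\tau_\alpha$ by Step 3. Put $B_\alpha=\sigma_\alpha(b_\alpha)$. Then $B_\alpha\cap\alpha=b_\alpha$, and $B_\alpha\in X\cap Y_\alpha$ by (4). So $B_\alpha=f(\nu)$ for some $f\in\mathcal F$ and $\nu\in X\cap\alpha$.

By Fodor's lemma and the countability of $\mathcal F$, there is $B\in X\cap K$ with $B_{\pi(i)}=B$ for stationarily many $i<\omega_1$. Consider
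$$H=\{\alpha<\kappa:\forall\nu<\alpha\ (\alpha\in A_\nu\leftrightarrow\nu\in B)\}\in X\cap K.$$
The set $\pi^{-1}(H)$ is stationary, so it contains a club by Lemma 3.2. Thus $H\cap\delta\in F$, and for every $\nu<\delta$,
$$\nu\in B\Rightarrow A_\nu\cap\delta\in F,\qquad\nu\notin B\Rightarrow\delta\setminus A_\nu\in F.\tag{5}$$
By (3), $B\in Y_\delta$. So $B\cap\delta\in K|\tau_\delta$ and $\sigma_\delta(B\cap\delta)=B$.

Put $U=F\cap K|\tau_\delta$. Every subset of $\delta$ in $K|\tau_\delta$ equals $A_\nu\cap\delta$ for some such $\vec A$ and some $\nu<\delta$. By (5), $U$ is a $K|\tau_\delta$-ultrafilter.

To check weak amenability and normality, let $\langle y_\mu:\mu<\delta\rangle\in K|\tau_\delta$ be a sequence of subsets of $\delta$. Its $\sigma_\delta$-image is $f(\nu_0)$ for some $f\in\mathcal F$ and $\nu_0<\delta$. We may assume that every value of $f$ is a $\kappa$-sequence of subsets of $\kappa$. Set $A_{\langle\nu,\mu\rangle}=f(\nu)(\mu)$, and obtain $B$ and $H$ as above. Then
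$$\{\mu<\delta:y_\mu\in U\}=\{\mu<\delta:\langle\nu_0,\mu\rangle\in B\}\in K|\tau_\delta.$$
This is weak amenability. If all $y_\mu$ belong to $U$, then every $\alpha\in H\cap D\cap\delta$ above $\nu_0$ lies in their diagonal intersection, because $\alpha$ is closed under pairing. This is normality.

Lemma 3.5 now gives
$$U=E_{\tau_\delta}.$$

### Step 5. Contradicting the second omission

By Lemma 3.4(ii), $E_\eta\ne\emptyset$, so $u_\eta=e^{-1}[E_\eta]$. Choose a sequence $\vec A\in\mathcal F$ of subsets of $\kappa$ whose range includes $e[\zeta]\cap\mathcal P(\kappa)$. Let $B\in X$ be given by Step 4. By (5), the structure $K\|\tau_\delta$ satisfies the $\Sigma_0$ statement
$$\forall\nu<\delta\quad(\nu\in B\cap\delta\leftrightarrow A_\nu\cap\delta\in E_{\tau_\delta}).$$
Applying $\sigma_\delta$, we obtain $B=\{\nu<\kappa:A_\nu\in E_\eta\}$. Therefore
$$u_\eta\cap\zeta=\{\gamma<\zeta:\exists\nu\in B\ (e(\gamma)=A_\nu)\}\in X.$$
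This contradicts (2) and proves Theorem A. ∎

## 6. Proof of Theorem B

We now drop the assumptions of Sections 3–5 and assume only $\mathrm{WRP}(\omega_2)$. We use it in the following form: a subset of $[\omega_2]^\omega$ that contains a club in $[\beta]^\omega$ for every $\beta\in[\omega_1,\omega_2)$ contains a club in $[\omega_2]^\omega$.

Let $T$ be an $\omega_2$-Aronszajn tree. We prove CH. As in [TW], the last step uses a perfect tree of models. The new ingredient is Lemma 6.1.

Enumerate each level, with repetitions allowed, as $T_\alpha=\{t^\alpha_i:i<\omega_1\}$. Put $T_\alpha^\varepsilon=\{t_i^\alpha:i<\varepsilon\}$. Say that $x\in[\omega_2]^\omega$ *captures* a node $t$ of height at least $\sup x$ if
$$t\restriction\alpha\in\{t_i^\alpha:i\in x\cap\omega_1\}\quad\text{for all }\alpha\in x.$$
If $\beta\ge\omega_1$, each node of $T_\beta$ is captured by club many $x\in[\beta]^\omega$.

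When applying Lemma 2.1 with $\Lambda=\omega_2$, we write
$$J_s=\{\sup z_{s^\frown\gamma}:\gamma<\omega_2\}.$$
This set is unbounded in $\omega_2$. Each $\alpha\in J_s$ belongs to $M_{s^\frown\gamma}$ for some $\gamma\le\alpha$.

**Lemma 6.1.** *Let $I\subseteq\omega_2$ be unbounded, and let $A_\alpha\subseteq T_\alpha$ be countable for $\alpha\in I$. There are $\alpha<\beta$ in $I$ such that no node of $A_\alpha$ is below a node of $A_\beta$.*

*Proof.* Suppose not. For $\gamma<\omega_2$, let $A'_\gamma$ be the projection of $A_{\min(I\setminus\gamma)}$ to level $\gamma$. Whenever $\gamma\le\beta$, some member of $A'_\beta$ projects into $A'_\gamma$.

For $\beta\geq\omega_1$, club many $x\in[\beta]^\omega$ capture every member of $A'_\beta$. Each such $x$ captures some member of $A'_{\sup x}$. By reflection, there is a club $\mathcal C\subseteq[\omega_2]^\omega$ such that every $x\in\mathcal C$ captures a member of $A'_{\sup x}$.

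Apply Lemma 2.1 to $\mathcal C$, obtaining $\varepsilon$ and the models $M_s$. For each $s$ there is $\beta_s<\omega_2$ such that
$$\forall t\in T_{\beta_s}\ \exists\alpha\in J_s\cap\beta_s\quad t\restriction\alpha\notin T_\alpha^\varepsilon.\tag{6}$$
Indeed, consider the nodes on levels in $J_s$ whose projections to all levels $\alpha\in J_s$, up to and including their own, lie in $T^\varepsilon_\alpha$. If there were no $\beta_s$, these nodes would form a tree of height $\omega_2$ with countable levels. By Kurepa's theorem such a tree has a cofinal branch, which would give one in $T$.

Choose a closed $\eta$ of cofinality $\omega$ with $\beta_s<\eta$ for all $s\in\eta^{<\omega}$. Enumerate $A'_\eta$ as $\{v_k:k<\omega\}$. We build $b\in\eta^\omega$, using the even positions to make it cofinal. At position $2k+1$, let $s$ be the part already built. By (6), there is $\alpha\in J_s\cap\eta$ with $v_k\restriction\alpha\notin T_\alpha^\varepsilon$. Choose the next entry $\gamma\le\alpha$ so that $\alpha\in M_{s^\frown\gamma}$.

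Then $x=M_b\cap\omega_2$ belongs to $\mathcal C$, has supremum $\eta$, and satisfies $x\cap\omega_1\subseteq\varepsilon$. It captures no $v_k$, a contradiction. ∎

By reflection again, there is a club $\mathcal C\subseteq[\omega_2]^\omega$ such that every $x\in\mathcal C$ captures some node of $T_{\sup x}$. Apply Lemma 2.1 to this club, obtaining $\varepsilon$ and the models $M_s$.

For each $s$, apply Lemma 6.1 to $\langle T_\alpha^\varepsilon:\alpha\in J_s\rangle$. We obtain ordinals $\gamma_s^i$ and $\alpha_s^i\in M_{s^\frown\gamma_s^i}$, for $i<2$, such that no member of $T^\varepsilon_{\alpha_s^0}$ is comparable with a member of $T^\varepsilon_{\alpha_s^1}$.

Choose a closed $\eta$ of cofinality $\omega$ that is also closed under both maps $s\mapsto\gamma_s^i$. Let $\langle\eta_k:k<\omega\rangle$ be cofinal in $\eta$. For $r\in2^\omega$, define $b_r\in\eta^\omega$ by
$$b_r(2k)=\eta_k,\qquad b_r(2k+1)=\gamma^{r(k)}_{b_r\restriction(2k+1)}.$$
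The set $M_{b_r}\cap\omega_2$ belongs to $\mathcal C$, so it captures some node $w_r\in T_\eta$.

Suppose $r$ and $r'$ first differ at $k$, and put $s=b_r\restriction(2k+1)$. One of $w_r,w_{r'}$ lies above a member of $T^\varepsilon_{\alpha_s^0}$, and the other lies above a member of $T^\varepsilon_{\alpha_s^1}$. Hence $w_r\ne w_{r'}$. Therefore $2^\omega\le|T_\eta|\le\omega_1$, which proves Theorem B. ∎

Usuba's question whether SCC outright implies $\mathrm{SCC}^{\rm cof}$ (see [CS]) is not settled here. Theorems A and B show that neither consistency strength nor the tree property can separate the two principles.

## References

- **[Co]** S. Cox, *Chang's Conjecture and semiproperness of nonreasonable posets*, arXiv:1605.00296.
- **[CS]** S. Cox and H. Sakai, *A variant of Shelah's characterization of Strong Chang's Conjecture*, arXiv:1811.06402.
- **[DJ]** A. Dodd and R. Jensen, *The core model*, Ann. Math. Logic 20 (1981); *The covering lemma for K*, Ann. Math. Logic 22 (1982).
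- **[DJK]** H.-D. Donder, R. Jensen and B. Koppelberg, *Some applications of the core model*, in Lecture Notes in Math. 872, Springer, 1981.
- **[Sc]** E. Schimmerling, *Coherent sequences and threads*, Adv. Math. 216 (2007).
- **[SW]** I. Sharpe and P. Welch, *Greatly Erdős cardinals with some generalizations to the Chang and Ramsey properties*, Ann. Pure Appl. Logic 162 (2011).
- **[Sh]** S. Shelah, *Proper and Improper Forcing*, 2nd ed., Springer, 1998.
- **[To]** S. Todorčević, *Conjectures of Rado and Chang and cardinal arithmetic*, in Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993.
- **[TW]** V. Torres-Pérez and L. Wu, *Strong Chang's Conjecture and the tree property at $\omega_2$*, Topology Appl. 196 (2015).
- **[Ts]** K. Tsukuura, *Walks along a weak square sequence and the non-semiproperness of Namba forcings*, arXiv:2502.11579.
- **[Ve]** B. Veličković, *Forcing axioms and stationary sets*, Adv. Math. 94 (1992).
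- **[Ze]** M. Zeman, *Inner Models and Large Cardinals*, de Gruyter, 2002.
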